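\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Faster Sensitive Distance Oracles:\\ Large Batches and Sublinear Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
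\maketitle

\begin{abstract}
A \emph{sensitive distance oracle} preprocesses a directed $n$-node graph with
integer weights in $[-W,W]$, receives one batch of $f$ edge updates, and then
reports exact distances in the updated graph.

Our first oracle has $\tO(Wn^\omega)$ preprocessing time, $\tO(Wn^2)$ space,
$\tO(Wnf^{\omega-1})$ update time and $\tO(Wnf)$ query time. It removes the
trade-off of [van den Brand and Saranurak FOCS'19]: with their fastest
preprocessing, it beats their fastest update and query by a factor of $f$.
Such bounds were known for unweighted graphs [Karczmarz and Sankowski FOCS'23;
van den Brand, Karczmarz and Patel '26], by methods that need
$\tO((Wn)^\omega)$ preprocessing for positive weights and do not cover negative
ones.

All these oracles spend at least linear time on a query, even in unweighted
graphs. Our second oracle is faster. For every constant $f$ there is an
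$\eps>0$ such that, for weights in $[0,W]$, it has $\tO(Wn^{3-\eps})$
preprocessing time and $\tO(Wn^{1-\eps})$ query time. Subcubic preprocessing
with sublinear query time was known only for $f=1$. For nonnegative weights,
this answers a question of van den Brand and Saranurak that was open already
for $f=2$.
\end{abstract}

\section{Introduction}

A \emph{sensitive distance oracle} works in three phases. In the
\emph{preprocessing} phase it reads a directed graph $G$ with $n$ nodes and
integer weights in $[-W,W]$. In the \emph{update} phase it receives one batch
of $f$ edge insertions, deletions and weight changes, with new weights in the
same range. In the \emph{query} phase it reports the distance between two given
nodes of the updated graph. We give new oracles for arbitrary $f$ and for
constant $f$.

\paragraph{Large batches.}
Weimann and Yuster \cite{WY13} handled up to about $\log n/\log\log n$
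deletions. The first oracle for arbitrary $f$ is due to van den Brand and
Saranurak \cite[Theorem 1.1]{BS19}. It has a parameter $\mu\in[0,1]$, and its
queries become linear in $n$ only when its preprocessing becomes cubic; see
Table~\ref{tab}. Karczmarz and Sankowski \cite{KS23} removed this trade-off for
unweighted graphs, and van den Brand, Karczmarz and Patel \cite{BKP26} recently
matched their bounds by another method. Both works treat weights in $[1,W]$
through an unweighted graph on $O(Wn)$ nodes. The resulting superlinear
dependence on $W$ and the lack of negative weights are named in \cite{KS23} as
drawbacks relative to \cite{BS19}. Our first result has neither.

\begin{theorem}\label{thm:main}
There is a Monte Carlo data structure with the following phases.
\begin{enumerate}
\item It preprocesses a directed $n$-node graph with integer weights in
$[-W,W]$ in $\tO(Wn^\omega)$ time, and stores $\tO(Wn^2)$ bits.
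\item It processes a batch of any number $f\ge1$ of edge updates in
$\tO(Wnf^{\omega-1})$ time, and stores $\tO(Wnf)$ more bits.
\item Given nodes $u,v$, it takes $\tO(Wnf)$ time to return the distance from
$u$ to $v$ in the updated graph, or to report that this graph has a negative
cycle.
\end{enumerate}
For each fixed batch, all answers are correct with high probability.
\end{theorem}

Up to logarithmic factors, each bound is at least as good as the one in
\cite{BS19} for all $\mu$, $f$ and $W$. At equal preprocessing time ($\mu=0$),
queries are faster by a factor of $n$. For positive weights, we improve the
preprocessing time of \cite{KS23,BKP26} by a factor of $W^{\omega-1}$ and their
space by a factor of $W$. On unweighted graphs Theorem~\ref{thm:main} ties with
them. The next result is new for unweighted graphs as well.

\begin{table}[t]
\centering\small
\begin{tabular}{llllll}
\hline
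 & Weights & $f$ & Preprocessing & Update & Query\\
\hline
\cite{BS19} & $[-W,W]$ & any & $Wn^{\omega+(3-\omega)\mu}$
 & $Wn^{2-\mu}f^2+Wnf^\omega$ & $Wn^{2-\mu}f+Wnf^2$\\
\cite{KS23,BKP26} & $[1,W]$ & any & $(Wn)^\omega$ & $Wnf^{\omega-1}$ & $Wnf$\\
Theorem~\ref{thm:main} & $[-W,W]$ & any & $Wn^\omega$ & $Wnf^{\omega-1}$ & $Wnf$\\
\hline
\cite{HT26} & real & fixed & $n^{f+2}$ & $1$ & $1$\\
Theorem~\ref{thm:sub} & $[0,W]$ & fixed & $Wn^{3-\eps}$ & $1$ & $Wn^{1-\eps}$\\
\hline
\end{tabular}
\caption{Exact oracles for directed graphs, without polylogarithmic factors.}
\label{tab}
\end{table}

\paragraph{Sublinear query time.}
For one deletion, Grandoni and Vassilevska Williams \cite{GV12} combined
subcubic preprocessing with sublinear query time, and their bounds have been
improved several times \cite{CC20,GR21,KS23}. Van den Brand and Saranurak
\cite[Section 5]{BS19} asked whether this combination is possible for several
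deletions, or even for two. To our knowledge the question has remained open.
Duan and Pettie \cite{DP09} handle two failures with $O(\log n)$ query time, but
no subcubic construction of their oracle is known. Harada and Terao \cite{HT26}
obtain constant query time for fixed $f\ge2$ after $O(n^{f+2})$ preprocessing.
The oracles of \cite{DR22,DG24} require undirected graphs. We answer the
question for nonnegative weights and every constant $f$.

\begin{theorem}\label{thm:sub}
For every constant $f$ there are $\eps=\eps(f)>0$ and a Monte Carlo data
structure that preprocesses a directed $n$-node graph with integer weights in
$[0,W]$ in $\tO(Wn^{3-\eps})$ time. Given at most $f$ edge updates with weights
in $[0,W]$, and nodes $u,v$, it returns the distance from $u$ to $v$ in the
updated graph in $\tO(Wn^{1-\eps})$ time. With high probability it is correct
for all batches and all queries.
\end{theorem}

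The saving is tiny: the proof gives $\eps=2^{-f^{O(f)}}$ for $f\ge2$. The
content of the theorem is that linear query time is not a barrier for any fixed
$f$. Both theorems extend to node deletions, by splitting every node into two
nodes joined by an edge of weight zero.

\subsection{Technical overview}

\paragraph{The starting point.}
Following \cite{San05,BS19}, we encode $G$ by a polynomial matrix $A$ of degree
$d=O(W)$. The lowest power of $X$ in $(A^{-1})_{u,v}$ determines the distance
from $u$ to $v$. By the Woodbury identity, an update leads to a linear system
built from an $f\times f$ submatrix of $A^{-1}$. Entries of $A^{-1}$ have degree
up to $dn$. So we can afford to write down neither $A^{-1}$, which has size
$dn^3$, nor this submatrix, which has size $dnf^2$.

\paragraph{First technique: a denominator of every dimension.}
For each power of two $k\le n$ we compute a representation
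\[
\sigma_kA^{-1}=\Pi_k+L_kD_k^{-1}R_k ,
\]
where $\sigma_k$ is a scalar, $D_k$ is $k\times k$, and all five objects are
polynomial of degree $O(dn/k)$. The polynomial part $\Pi_k$ is kept as a sum of
$O(\log n)$ matrix products, so that one entry costs $\tO(dn)$. To process $f$
updates we take $k\approx f$ and border $D_k$ with $f$ rows and columns. The
resulting system has dimension $O(f)$ and degree $O(dn/f)$, whereas the system
in \cite{BS19} has degree $dn$.

\paragraph{Second technique: patterns.}
With nonnegative weights, a shortest path of at most $h=n^{1-\delta}$ edges can
be found by computing modulo $X^{Wh+1}$. A long path splits into $n/h$ such
pieces, but evaluating them all takes linear time again. We therefore cover most
of the path by paths of precomputed trees.

These are shortest path trees among the walks that follow a \emph{pattern}
$(E_1,\dots,E_m)$: first use edges of $E_1$, then edges of $E_2$, and so on.
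Suppose that the path $P$ we seek follows a pattern. If the corresponding tree
path contains no deleted edge, it equals $P$. Otherwise we show that $P$, apart
from two short pieces, follows a finer pattern, in which one set $E_i$ is
replaced by several sets that each contain fewer deleted edges. This can happen
only a bounded number of times. The finer patterns come from a family that is
small and does not depend on the deletions, so all their trees can be built in
advance.

\subsection{Comparison with previous works}

\paragraph{Previous matrix algorithms.}
The kernel basis decomposition \cite{JV05,ZLS15} used in \cite{BS19} also halves
dimensions while doubling degrees, but it splits each block into two. We keep a
single block, and use that decomposition only for the small system arising in an
update. Our halving step rests on a known fact about random block Krylov spaces
\cite{Ros70,Vil97,KV04}. Storjohann's outer product adjoint formula \cite{Sto15}
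is an earlier compact form of the inverse based on invariant factors; for
integer matrices it can be computed in matrix multiplication time \cite{BLS21}.
The oracles of \cite{KS23,BKP26} work with matrices that have one nontrivial
invariant factor. We need no such assumption.

\paragraph{Previous sensitive distance oracles.}
Our treatment of short paths is the truncated oracle of Gu and Ren \cite{GR21},
extended to weighted sets of sources. Random hitting sets go back to \cite{UY91}.
Subgraphs that keep the new shortest path and miss the failures appear in
\cite{WY13}, and removing a whole interval around a failure appears in
\cite{DTCR08,CCFK17}. The known difficulty in directed graphs is that the new
path can visit the old one backwards between two failures. It is treated for two
failures in \cite{DP09,VWX22}, with the help of binary subdivisions of the old
path. Our new step, Lemma~\ref{lem:refine}, handles any fixed number of failures
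with few precomputed subgraphs.

\subsection{Organization}

Section~\ref{sec:prelim} collects notation and cited results.
Section~\ref{sec:adj} constructs the representation of $A^{-1}$.
Section~\ref{sec:oracles} proves Theorems~\ref{thm:main} and~\ref{thm:sub}; the
proof of the latter does not use Section~\ref{sec:adj}. The appendix proves
three auxiliary lemmas that are variants of known facts.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Complexity measures.}
We assume $W\ge1$ and use a word RAM with $\Theta(\log(nW))$-bit words. The
notation $\tO$ hides factors polylogarithmic in $nW$. We compute over
$\F=\mathbb{Z}_p$, where the prime $p$ is a sufficiently large polynomial in
$nW$ (in $nd$, for statements about matrices of degree $d$). ``With high
probability'' (w.h.p.) means with probability $1-n^{-c}$ for any desired
constant $c$. Two $k\times k$ polynomial matrices of degree $e\ge1$ can be
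multiplied in $\tO(ek^\omega)$ field operations, where $2\le\omega<2.38$.

\paragraph{Notation.}
Graphs have node set $[n]$ and no loops or parallel edges. Adding isolated
nodes, we assume that $n$ is a power of two. For a path $P$, $P[a,b]$ is its
subpath from $a$ to $b$. We write $\I$ for the identity matrix, $\vec e_i$ for
the unit vectors, and $\adj(B)=\det(B)B^{-1}$ for the adjoint. The \emph{order}
$\ord(g)$ of a rational function $g$ is the lowest exponent in its Laurent
series at $X=0$, and $\ord(0)=\infty$.

\paragraph{Polynomial matrices.}
The degree of a matrix is the largest degree of an entry. A $k\times k$ matrix
$D$ is \emph{monic of degree $e$} if $\deg(D-X^e\I)<e$. In that case
$\deg\det D=ke$, we have $\deg(DY)=e+\deg Y$ for all $Y$, and every vector is
congruent modulo the columns of $D$ to a unique vector of degree less than $e$.
If $A$ and $A+UV^\top$ are nonsingular, then
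\begin{align}
\det(A+UV^\top)&=\det(A)\det(\I+V^\top A^{-1}U),\label{eq:det}\\
(A+UV^\top)^{-1}&=A^{-1}-A^{-1}U(\I+V^\top A^{-1}U)^{-1}V^\top A^{-1}.
\label{eq:wood}
\end{align}
We use the following algorithms.

\begin{lemma}\label{lem:tools}
Let $B\in\F[X]^{k\times k}$ be nonsingular of degree at most $e$, where $e\ge1$.
\begin{enumerate}
\item[(a)] \cite{Sto03} The determinant and the Smith form of $B$ can be
computed by a Las Vegas algorithm in $\tO(ek^\omega)$ expected operations.
\item[(b)] (\cite{ZLS15}; see \cite[Theorem 1.7 and Section 3.2]{BS19}.) In
$\tO(ek^\omega)$ operations one can build a structure of $\tO(ek^2)$ field
elements that computes $x^\top\adj(B)$, for any vector $x$ of degree at most
$e$, in $\tO(ek^2)$ operations.
\item[(c)] \cite{GR21} If $\ord\det B=0$ and $e\le r\le ek$, then
$B^{-1}\bmod X^r$ can be computed in
$\tO(ek^\omega)+(r^2/e)\cdot\mathrm{MM}(k,ek/r,ek/r)\cdot k^{o(1)}$ operations.
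Here $\mathrm{MM}(a,b,c)$ is the cost of multiplying an $a\times b$ matrix by a
$b\times c$ matrix.
\end{enumerate}
\end{lemma}

The next lemma follows from the kernel basis algorithm of \cite{ZLS12}; see
Appendix~\ref{app}.

\begin{lemma}\label{lem:solve}
Let $B,C$ be polynomial matrices with $k$ rows, $O(k)$ columns and degree
$O(e)$, where $B$ has full row rank. Let integers $0\le t_i=O(e)$ be given. If
$BZ=C$ has a polynomial solution whose $i$th row has degree at most $t_i$ for
all $i$, then such a solution can be found in $\tO(ek^\omega)$ operations.
\end{lemma}

\paragraph{Distances from polynomial matrices.}
Draw independent uniform $a_{u,v}\in\F$ for all $u\neq v$. For a graph $G$ with
weights $w$ in $[-W,W]$, define the matrix $A_G$ by
\[
(A_G)_{u,u}=X^W+X^{2W+1},\qquad
(A_G)_{u,v}=a_{u,v}X^{W+w(u,v)}\ \text{ for each edge }(u,v),
\]
with zeros elsewhere. This is Sankowski's matrix \cite{San05} plus
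$X^{2W+1}\I$. The extra term makes $A_G$ monic of degree $2W+1$.
Appendix~\ref{app} checks that it does not affect the reduction.

\begin{lemma}\label{lem:red}
For a fixed graph $G$, the following holds with probability at least $1-2n^3/p$.
If $G$ has a negative cycle, then $\ord\det A_G<Wn$. Otherwise
$\ord\det A_G=Wn$, and for all $u,v$ the distance from $u$ to $v$ is
$W+\ord\,(A_G^{-1})_{u,v}$.
\end{lemma}

\section{Adjoint Oracle}\label{sec:adj}

This section proves the following theorem. We first show how to halve the
dimension of a denominator once, and then iterate.

\begin{theorem}\label{thm:rep}
Let $n$ be a power of two and let $A\in\F[X]^{n\times n}$ be monic of degree
$d\ge1$. In $\tO(dn^\omega)$ operations we can w.h.p.\ build a structure of
$\tO(dn^2)$ field elements that provides, for every power of two $k\le n$, an
identity
\begin{equation}\label{eq:rep}
\sigma_kA^{-1}=\Pi_k+L_kD_k^{-1}R_k .
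\end{equation}
Here $\sigma_k$ is a nonzero polynomial, $D_k$ is a monic $k\times k$ matrix of
degree $dn/k$, and $\sigma_k,\Pi_k,L_k,R_k$ are polynomial of degree $O(dn/k)$.
All of them except $\Pi_k$ are stored explicitly. Any entry of $\Pi_k$ can be
computed in $\tO(dn)$ operations, and any $k\times k$ submatrix of $\Pi_k$ in
$\tO(dnk^{\omega-1})$ operations.
\end{theorem}

\subsection{Halving the denominator}

We need the following known fact \cite{Ros70,Vil97,KV04}. Appendix~\ref{app}
contains a short proof of this form of it.

\begin{lemma}\label{lem:krylov}
Let $\cN$ be an $\F[X]$-module that is generated by $m$ elements and has
$\dim_\F\cN\le mt$. Let $q_1,\dots,q_m\in\cN$ be independent and uniform. With
probability at least $1-mt/p$, the elements $X^jq_i$ with $i\in[m]$ and
$0\le j<t$ span $\cN$ over $\F$.
\end{lemma}

The module defined by a $k\times k$ matrix may need $k$ generators. However,
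half of its invariant factors have small degree, and a single scalar of small
degree annihilates the corresponding summands.

\begin{lemma}\label{lem:half}
Let $k$ be even and let $D\in\F[X]^{k\times k}$ be monic of degree $e\ge1$. In
$\tO(ek^\omega)$ operations we can w.h.p.\ compute a monic matrix $D'$ of
dimension $k/2$ and degree $2e$, a polynomial $s\ne0$, and polynomial matrices
$Y,L,R$ such that
\[
sD^{-1}=Y+L(D')^{-1}R
\]
and $s,Y,L,R$ have degree at most $4e$.
\end{lemma}

\begin{proof}
Compute the invariant factors $s_k\mid\dots\mid s_1$ of $D$ by
Lemma~\ref{lem:tools}(a). Their degrees sum to $ke$. Put $m=k/2$ and
$s=s_{m+1}$, so that $\deg s<2e$. Consider the module
\[
\cM=\F[X]^k/D\,\F[X]^k\cong\textstyle\bigoplus_i\F[X]/(s_i).
\]
Multiplication by $s$ annihilates the summands with $i>m$. Hence $s\cM$ is
generated by $m$ elements. Its dimension is at most $ke=m\cdot2e$.

Let $Q=sQ_0$, where $Q_0$ is a uniformly random $k\times m$ matrix of degree
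less than $e$. The columns of $Q_0$ are independent and uniform in $\cM$, so
those of $Q$ are independent and uniform in $s\cM$. The columns of $s\I$ and of
$X^{2e}Q$ also represent elements of $s\cM$. By Lemma~\ref{lem:krylov} with
$t=2e$, w.h.p.\ there are polynomial matrices $R,R',Y,L$ with
\[
s\I=QR+DY,\qquad X^{2e}Q=QR'+DL,\qquad \deg R,\ \deg R'<2e .
\]
Since $\deg Q<3e$ and $D$ is monic, $Y$ and $L$ have degree at most $4e$. We
find matrices with these properties by Lemma~\ref{lem:solve}, applied with
$B=[Q\ \ D]$.

The matrix $D'=X^{2e}\I-R'$ is monic of degree $2e$. The second equation reads
$QD'=DL$, that is, $D^{-1}Q=L(D')^{-1}$. Multiplying the first equation by
$D^{-1}$ now gives the claim.
\end{proof}

\subsection{Construction of the oracle}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Start with $\sigma_n=1$, $\Pi_n=0$, $L_n=R_n=\I$ and $D_n=A$. Given
\eqref{eq:rep} for some $k\ge2$, apply Lemma~\ref{lem:half} to $D_k$ and set
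\begin{gather}
\sigma_{k/2}=s\sigma_k,\qquad L_{k/2}=L_kL,\qquad D_{k/2}=D',\qquad
R_{k/2}=RR_k,\notag\\
\Pi_{k/2}=s\Pi_k+(L_kY)R_k.\label{eq:pi}
\end{gather}
Multiplying \eqref{eq:rep} by $s$ shows that it holds for $k/2$. By induction,
$\sigma_k,L_k,R_k$ have degree at most $4dn/k$, and $\Pi_k$ has degree at most
$6dn/k$.

\emph{Preprocessing.} We do not form $\Pi_{k/2}$, but store $s$ and $L_kY$. Each
of the products $L_kL$, $L_kY$ and $RR_k$ splits into $n/k$ products of
dimension $k$ and degree $O(dn/k)$. So a step costs
$\tO(dn^2k^{\omega-2})\le\tO(dn^\omega)$ operations and stores $O(dn^2)$ field
elements. There are $\log n$ steps.

\emph{Queries.} We evaluate the recurrence \eqref{eq:pi} on the requested rows
and columns only. For one entry, the step at dimension $k'>k$ is dominated by an
inner product of length $k'$ and degree $O(dn/k')$, which costs $\tO(dn)$. For a
$k\times k$ submatrix, it is dominated by $k'/k$ products of dimension $k$ and
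degree $O(dn/k')$, which cost $\tO(dnk^{\omega-1})$ together.
\end{proof}

Over large prime fields, the case $k=1$ removes the trade-off from the adjoint
oracle of \cite[Theorem 1.8]{BS19}.

\begin{corollary}
A nonsingular $B\in\F[X]^{n\times n}$ of degree $d\ge1$ can w.h.p.\ be
preprocessed in $\tO(dn^\omega)$ operations so that any entry of $\adj(B)$ can
be computed in $\tO(dn)$ operations.
\end{corollary}

\begin{proof}
Pad $B$ with an identity block so that $n$ is a power of two. For a random
$a\in\F$, the matrix $B(a)$ is invertible w.h.p., and
$A=X^dB(a+1/X)B(a)^{-1}$ is monic of degree $d$. Run the construction above,
starting from $L_n=B(a)^{-1}$. It then represents
$B(a)^{-1}A^{-1}=X^{-d}B(a+1/X)^{-1}$. For a query, compute the entry of this
matrix with $k=1$, multiply by $X^d$, undo the substitution, and multiply by
$\det B$.
\end{proof}

\section{Sensitive Distance Oracles}\label{sec:oracles}

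Section~\ref{sec:large} proves Theorem~\ref{thm:main}. The other three
subsections prove Theorem~\ref{thm:sub}.

\subsection{Large batches}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Preprocessing.} Let $A=A_G$ and $d=2W+1$. Apply Theorem~\ref{thm:rep} to
$A$ and compute $\det A$.

\emph{Update.} Let $A'$ be the matrix of the updated graph. It is monic, hence
nonsingular. If $f>n$, we preprocess $A'$ from scratch and answer queries from
\eqref{eq:rep} with $k=1$, which is within the claimed bounds. So let $f\le n$.
Write $A'=A+UV^\top$, where $U$ and $V$ are $n\times f$ with at most one nonzero
entry per column, $\deg U<d$, and $V$ is constant. Take the power of two $k$
with $f\le k<2f$, drop the index $k$ in \eqref{eq:rep}, and form
\[
M=\begin{pmatrix}D&-RU\\ V^\top L&\sigma\I+V^\top\Pi U\end{pmatrix}.
\]
This matrix has dimension less than $3f$ and degree $O(dn/f)$. Forming it
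requires $f$ rows of $L$, $f$ columns of $R$ and an $f\times f$ submatrix of
$\Pi$, and takes $\tO(dnf^{\omega-1})$ operations. Within the same bound we
compute $\det M$ and $\det D$ and apply Lemma~\ref{lem:tools}(b) to $M$. This
stores $\tO(dnf)$ field elements.

By \eqref{eq:rep}, the Schur complement of $D$ in $M$ is
$\sigma(\I+V^\top A^{-1}U)$. So \eqref{eq:det} gives
\[
\det M=\det(D)\,\sigma^f\det(A')/\det(A).
\]
Thus $M$ is indeed nonsingular, and we obtain $\ord\det A'$. By
Lemma~\ref{lem:red}, this tells us whether there is a negative cycle.

\emph{Query.} Given $u,v$, let
\[
x^\top=\begin{pmatrix}\vec e_u^\top L&\ \vec e_u^\top\Pi U\end{pmatrix},\qquad
y=\begin{pmatrix}-R\vec e_v\\ V^\top\Pi\vec e_v\end{pmatrix},\qquad
M^+=\begin{pmatrix}M&y\\ x^\top&\Pi_{u,v}\end{pmatrix}.
\]
By \eqref{eq:rep}, the Schur complement of $D$ in $M^+$ is
\[
\sigma\begin{pmatrix}\I+V^\top A^{-1}U&V^\top A^{-1}\vec e_v\\
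\vec e_u^\top A^{-1}U&(A^{-1})_{u,v}\end{pmatrix}.
\]
By \eqref{eq:wood}, eliminating the top left block of this matrix leaves
$\sigma\,(A'^{-1})_{u,v}$. The two eliminations together eliminate $M$ from
$M^+$, so
\[
\sigma\,(A'^{-1})_{u,v}=\Pi_{u,v}-\frac{x^\top\adj(M)\,y}{\det M}.
\]
We need $2f+1$ entries of $\Pi$, at a cost of $\tO(dnf)$. The vector $x$ has
degree $O(dn/f)$, so $x^\top\adj(M)$ costs $\tO((dn/f)f^2)$. It has $O(f)$
entries of degree $O(dn)$, so its product with $y$ also costs $\tO(dnf)$. We
obtain $\ord\,(A'^{-1})_{u,v}$, which gives the distance by Lemma~\ref{lem:red}.
\end{proof}

\subsection{Short paths}\label{sec:short}

From now on $f$ is a constant, on which $O$ and $\tO$ may depend, and
$G=([n],E)$ has weights $w$ in $[0,W]$. We may assume that $n$ is large in terms
of $f$. The letter $F$ always denotes a set of at most $f$ edges, and $d_F(u,v)$
is the distance in $G-F$.

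It suffices to compute these distances. Given a general batch, let $F$ consist
of the deleted and the reweighted edges. Compute $d_F$ between all pairs among
$u$, $v$ and the endpoints of updated edges, add the inserted and reweighted
edges, and solve the resulting instance on $O(f)$ nodes.

\paragraph{Parameters.}
Let
\[
\Delta=(4f)^{f-1},\qquad
\gamma=\frac{1}{2^{\Delta+2}\,((3f+1)\Delta+4)},\qquad
K=n^\gamma,\qquad \kappa=K^{2^{\Delta+1}},
\]
so that $\kappa^{(3f+1)\Delta+4}=\sqrt n$. For $0\le j\le\Delta+1$ let
$H_j=\lceil n/K^{2^j}\rceil$. Finally, let $h=H_{\Delta+1}=\lceil n/\kappa\rceil$
and $\Lambda=(\Delta+1)hW$.

\paragraph{Truncated distances.}
A \emph{virtual source} is a function $\alpha$ from a set of nodes to the
nonnegative integers. We put $d_F(\alpha,v)=\min_b\,(\alpha(b)+d_F(b,v))$.

\begin{lemma}\label{lem:short}
Let $\lambda_0=\Theta(Wn/K)$. After $\tO(Wn^{3-\gamma/2})$ preprocessing, the
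following operations are available for any $1\le\lambda\le\lambda_0$.
\begin{enumerate}
\item Given $F,u,v$, return $\min\{d_F(u,v),\lambda+1\}$ in $\tO(\lambda)$ time.
\item Register a virtual source $\alpha$ on $\beta$ nodes with precision
$\lambda$, in $\tO(\beta n\lambda)$ time. Afterwards, given $F$ and $v$, return
$\min\{d_F(\alpha,v),\lambda+1\}$ in $\tO(\lambda)$ time.
\end{enumerate}
If $n^{O(1)}$ sources are registered, then w.h.p.\ all possible answers are
correct.
\end{lemma}

\begin{proof}
Take $p$ so large that w.h.p.\ Lemma~\ref{lem:red} holds for all the $n^{O(f)}$
graphs $G-F$. As weights are nonnegative, $X^{-W}A_{G-F}$ is a polynomial matrix
of degree $W+1$, and its determinant has order $0$. So its inverse $N_F$ is a
matrix of power series, and $\ord\,(N_F)_{u,v}=d_F(u,v)$. We compute
$N=N_\emptyset$ modulo $X^{\lambda_0+1}$ by Lemma~\ref{lem:tools}(c). Since
$\mathrm{MM}(n,K,K)=O(nK^{\omega-1})$, this takes
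$\tO(Wn^{3+o(1)}K^{\omega-3})\le\tO(Wn^{3-\gamma/2})$ time.

Deleting $F$ adds to $N^{-1}$ a matrix $UV^\top$, where $U,V$ are polynomial
with at most $f$ columns and at most one nonzero entry per column. By
\eqref{eq:wood}, for every row vector $z$,
\[
zN_F\vec e_v=zN\vec e_v-(zNU)(\I+V^\top NU)^{-1}(V^\top N\vec e_v).
\]
By \eqref{eq:det}, the matrix inverted here has a determinant of order $0$. So,
given $zN$, we can evaluate the expression modulo $X^{\lambda+1}$ with $O(1)$
operations on truncated power series. Taking $z=\vec e_u^\top$ proves the first
item.

For the second item take $z=\sum_b\rho_bX^{\alpha(b)}\vec e_b^\top$ with fresh
uniform $\rho_b\in\F$, and store $zN\bmod X^{\lambda+1}$. The order of
$zN_F\vec e_v$ is at least $d_F(\alpha,v)$. If this value is finite, the
corresponding coefficient is a nonzero linear form in the $\rho_b$, and vanishes
with probability $1/p$. A union bound completes the proof.
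\end{proof}

\paragraph{Unique paths and hitting sets.}
Let $\hat w(e)=n\Gamma w(e)+r(e)$, where $\Gamma=n^{O(f)}$ is large enough and
the $r(e)\in[\Gamma]$ are independent and uniform. These weights are positive,
and $\hat w$-shortest paths are $w$-shortest. By the isolation lemma
\cite{MVV87} and a union bound, the following holds w.h.p.: whenever $u$ reaches
$v$ in some $G-F$, there is a unique $\hat w$-shortest walk $P_F(u,v)$. It is a
simple path, and each of its subpaths is again of the form $P_F(\cdot,\cdot)$.

For $0\le j\le\Delta+1$, sample a set $C_j$ of $\tO(K^{2^j})$ nodes. W.h.p.\
$C_j$ contains a node of every path $P_F(u,v)$ with at least $H_j$ edges. Let
$B=\bigcup_jC_j$, so $|B|=\tO(\kappa)$. We condition on all these events.

\subsection{Patterns and their refinements}

\begin{definition}
A \emph{pattern} is a sequence $\cE=(E_1,\dots,E_m)$ of subsets of $E$. A
sequence of edges \emph{matches} $\cE$ if it can be cut into $m$ consecutive,
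possibly empty blocks such that the $i$th block lies in $E_i$.
\end{definition}

Every subsequence of a matching sequence matches. All our patterns will have
$m=O(1)$.

\paragraph{Trees.}
The \emph{layered graph} of $\cE$ has node set $[n]\times[m]$. Layer $i$ carries
a copy of $E_i$, and there are \emph{transition edges} $(a,i)\to(a,i+1)$ of
weight zero. Walks from $(c,1)$ to $(b,m)$ project exactly onto the walks from
$c$ to $b$ that match $\cE$. For a node $c\in B$, take a $\hat w$-shortest path
tree from $(c,1)$. Its \emph{terminals} are the reachable nodes $(b,m)$ with
$b\in B$. Let $T_b$ be the tree path to $(b,m)$, and let $T=T(\cE,c)$ be the
union of these paths.

\paragraph{Segments and cubes.}
Cut $T$ at its terminals, at its branching nodes, and at both ends of its
transition edges. These are $O(m|B|)$ nodes. Cut further until each piece has at
most $h$ edges. The pieces other than transition edges are the \emph{segments}.
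There are $O(m|B|+mn/h)=\tO(\kappa)$ of them. Each is a path within one layer,
and each $T_b$ consists of whole segments and transition edges.

Number the edges of each segment $0,1,2,\dots$ in order, using $\log n$ bits. A
\emph{cube} is the set of edges of one segment whose numbers have prescribed
values in at most $f-1$ prescribed bit positions. There are $\tO(\kappa)$ cubes,
and each edge lies in $\tO(1)$ of them. We identify a cube in layer $i$ with the
corresponding subset of $E_i$.

Given $F$, the copies of its edges in the layered graph are \emph{failed}. There
are at most $mf$ of them. A segment is \emph{hit} if it contains a failed edge.

\begin{definition}
A \emph{refinement} of $\cE$ along $T$ is obtained by choosing a layer $i$ and
cubes $Q_1,\dots,Q_{3f}$ in this layer, repetitions allowed, and replacing $E_i$
by the sequence $E_i\setminus Q_1,\dots,E_i\setminus Q_{3f}$. It is
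\emph{$F$-reducing} if each of these cubes contains a failed edge.
\end{definition}

A tree has $\tO(\kappa^{3f})$ refinements, which do not depend on $F$. For a
given $F$, only $\tO(1)$ of them are $F$-reducing. To measure progress, let
\[
\Phi_F(\cE)=\sum_i\phi(|E_i\cap F|),\qquad\text{where }\phi(0)=0
\text{ and }\phi(r)=(4f)^{r-1}\text{ for }r\ge1 .
\]
Since $3f\phi(r-1)<\phi(r)$ for $r\ge1$, every $F$-reducing refinement decreases
$\Phi_F$ by at least one. The trivial pattern $(E)$ has $\Phi_F\le\Delta$.

\begin{lemma}[Refinement lemma]\label{lem:refine}
Let $T=T(\cE,c)$ and $b\in B$, and suppose that $P=P_F(c,b)$ matches $\cE$. If
$T_b$ has no failed edge, then it projects onto $P$. Otherwise there are an
$F$-reducing refinement $\cE'$ along $T$ and subpaths $S,S'$ of $P$, each with
at most $h$ edges, such that
\begin{enumerate}
\item $S$ is empty or starts at the projection of the first node of a hit
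segment;
\item $S'$ is empty or ends at the projection of the last node of a hit segment;
\item the sequence of edges of $P$ outside $S$ and $S'$ matches $\cE'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the paths from $(c,1)$ to $(b,m)$ that project onto $P$, let $\hat P$ have
the fewest edges outside $T_b$. It is simple and has no failed edge. We claim:
\begin{quote}
$(*)$ If $z$ precedes $z'$ on both $\hat P$ and $T_b$, and $T_b[z,z']$ has no
failed edge, then $\hat P[z,z']=T_b[z,z']$.
\end{quote}
Indeed, $T_b[z,z']$ projects onto a walk in $G-F$, and its $\hat w$-weight is at
most that of $\hat P[z,z']$. The latter projects onto the unique shortest walk in
$G-F$ between its ends, so the two projections agree. Replacing $\hat P[z,z']$
by $T_b[z,z']$ therefore gives another path that projects onto $P$. By the choice
of $\hat P$, all edges of $\hat P[z,z']$ lie on $T_b$, which proves $(*)$.

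The first statement of the lemma is a special case of $(*)$. Assume now that
$T_b$ has a failed edge. The \emph{front} of a hit segment consists of its edges
before its first failed edge. Its \emph{rear} consists of its edges after its
last failed edge.

\medskip\noindent\emph{Step 1: choosing the layer.}
Call a layer hit if $T_b$ has a failed edge in it. For a hit layer $i$, let
$A_i$ be the front of the first hit segment of $T_b$ in this layer, and let
$Z_i$ be the rear of the last one. Call $i$ \emph{left-clean} if the edges of
$\hat P$ in $A_i$ form a prefix of $A_i$. Call it \emph{right-clean} if the edges
of $\hat P$ in $Z_i$ form a suffix of $Z_i$. Prefixes and suffixes may be empty.

The first hit layer is left-clean: if $\hat P$ uses an edge of $A_i$, apply
$(*)$ to $(c,1)$ and the head of this edge. Likewise the last hit layer is
right-clean, by $(*)$ with $z'=(b,m)$.

Next let $i<i'$ be consecutive hit layers, and suppose that $i'$ is not
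left-clean. Then $\hat P$ uses an edge $e'$ of $A_{i'}$. Any edge $e$ of $\hat P$
in $Z_i$ precedes $e'$ on both paths, because it lies in an earlier layer. Also
$T_b$ has no failed edge between $e$ and $e'$. By $(*)$, $\hat P$ contains all of
$Z_i$ from $e$ on. Hence $i$ is right-clean.

It follows that the first right-clean hit layer is also left-clean. Fix this
layer $i$. Let $S$ and $S'$ be the projections of $\hat P\cap A_i$ and
$\hat P\cap Z_i$. They have at most $h$ edges each and satisfy items 1 and 2. Let
$\pi$ be the sequence of edges of $\hat P$ in layer $i$ outside $A_i\cup Z_i$.
For item 3 it suffices to cut $\pi$ into $3f$ blocks, each disjoint from some
cube of layer $i$ that contains a failed edge.

\medskip\noindent\emph{Step 2: cutting into blocks.}
The path $T_b$ has at most $f$ failed edges in layer $i$. A \emph{gap} is the
subpath of $T_b$ strictly between two consecutive ones, say $x$ and $x'$. We
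choose a node of the gap as its \emph{pivot}.
\begin{itemize}
\item If $x$ and $x'$ lie in different segments, the pivot is the last node of
the segment of $x$.
\item If they lie in one segment and have numbers $\xi<\xi'$, let $\eta$ be the
unique integer in $(\xi,\xi']$ divisible by the largest power of two. The pivot
is the tail of edge number $\eta$.
\end{itemize}
The edges of the gap before the pivot form its \emph{left half}. The others form
its \emph{right half}.

List the edges of one gap that $\hat P$ uses, in the order of $\hat P$. If a left
edge is followed in this list by a right edge, then by $(*)$ the path $\hat P$
visits the pivot between them. Since $\hat P$ is simple, this happens at most
once. So the list changes halves at most three times. Cut $\pi$ just before each
edge at which the list of some gap changes halves. There are at most $f-1$ gaps,
so this gives at most $3f-2$ blocks. Add empty blocks to obtain $3f$. Every block
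avoids $A_i$, $Z_i$, all failed edges, and at least one half of every gap.

\medskip\noindent\emph{Step 3: finding a cube for a block $O$.}
Among the hit segments of $T_b$ in layer $i$, let $J$ be the first whose rear is
avoided by $O$. It exists because $O$ avoids $Z_i$. We claim that $O$ also avoids
the front of $J$. If $J$ is the first of these segments, its front is $A_i$.
Otherwise $O$ meets the rear of the previous one, which is the left half of the
gap between the two. So $O$ avoids the right half of that gap, which contains the
front of $J$.

Identify the edges of $J$ with their numbers. We prove the following by induction
on $r$: if $\xi_1<\dots<\xi_r$ are consecutive failed edges of $J$, then one can
prescribe at most $r-1$ bits so that some $\xi_a$ has the prescribed values and
no element of $O\cap[\xi_1,\xi_r]$ has them.

For $r=1$ the set $O\cap[\xi_1,\xi_r]$ is empty. For $r>1$ let $\beta$ be the
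highest bit position in which $\xi_1$ and $\xi_r$ differ. The interval
$(\xi_1,\xi_r]$ contains exactly one multiple $\eta$ of $2^\beta$. Within
$[\xi_1,\xi_r]$, bit $\beta$ is $0$ below $\eta$ and $1$ from $\eta$ on. Choose
$a$ with $\xi_a<\eta\le\xi_{a+1}$. Then $\eta$ defines the pivot of the gap
between $\xi_a$ and $\xi_{a+1}$. Suppose that $O$ avoids the left half of this
gap. Then the elements of $O\cap[\xi_1,\xi_r]$ with bit $\beta$ equal to $0$ lie
in $[\xi_1,\xi_a]$. So we prescribe the value $0$ for this bit and apply the
induction hypothesis to $\xi_1,\dots,\xi_a$. Otherwise $O$ avoids the right half,
and we prescribe the value $1$ and use $\xi_{a+1},\dots,\xi_r$.

Apply this to all failed edges of $J$. As $O$ avoids the front and the rear of
$J$, we obtain a cube that contains a failed edge and is disjoint from $O$.
\end{proof}

\subsection{Sublinear query time}

When a tree path survives, the query must still find the terminal at which to
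leave the tree. Trying every terminal would cost $\tO(|B|\Lambda)=\tO(Wn)$. The
next lemma uses a binary search instead. It assumes the structure of
Lemma~\ref{lem:short}, which we build once, with $\lambda_0=2(\Delta+1)WH_0$.

\begin{lemma}\label{lem:tree}
A tree $T=T(\cE,c)$ can be preprocessed in $\tO(\kappa^3Wn^2)$ time to support
the following \emph{tree query} in $\tO(Wh)$ time. Given $F$ and $v$, it returns
a value that is at least $d_F(c,v)$. The value equals $d_F(c,v)$ if $P_F(c,v)$
contains a node $b\in B$ such that $T_b$ projects onto $P_F(c,b)$ and
$d_F(b,v)\le\Lambda$.
\end{lemma}

\begin{proof}
Order the terminals by a depth-first search of $T$, and let $\ell(b)\le Wmn$ be
the $w$-weight of $T_b$. For every interval $I$ of this order and every multiple
$\theta$ of $\Lambda$ in $[0,Wmn]$, register the virtual source
\[
\alpha_{I,\theta}(b)=\max\{\ell(b)-\theta,0\}\qquad(b\in I)
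\]
with precision $2\Lambda$. There are $\tO(\kappa^3)$ such sources, and each costs
$\tO(|B|n\Lambda)=\tO(Wn^2)$. For each edge of $T$, store the interval of
terminals below it.

Given $F$, the terminals whose tree paths have no failed edge form at most $mf+1$
intervals. For each such interval $I$, put $g(\theta)=d_F(\alpha_{I,\theta},v)$.
This function is non-increasing. So we can find the least $\theta$ with
$g(\theta)\le2\Lambda$, if there is one, by binary search. It gives the candidate
\[
\theta+g(\theta)=\min_{b\in I}\bigl(\max\{\ell(b),\theta\}+d_F(b,v)\bigr)
\ \ge\ d_F(c,v).
\]
We return the least candidate, or $\infty$ if there is none.

Let $b$ be as in the statement. It lies in one of these intervals $I$. The
threshold $\theta^*=\Lambda\lfloor\ell(b)/\Lambda\rfloor$ has
$g(\theta^*)\le2\Lambda$. So the search finds some $\theta\le\theta^*\le\ell(b)$,
whose candidate is at most $\ell(b)+d_F(b,v)=d_F(c,v)$.
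\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Everything above also applies to the reversed graph, with patterns read
backwards. This gives an \emph{in-tree} for each pair $(\cE,c)$, with its own
refinements of $\cE$ and with tree queries for distances to $c$.

\medskip\noindent\emph{Preprocessing.}
Build the structure of Lemma~\ref{lem:short} for $G$ and for its reverse. Let
$\cP_0=\{(E)\}$. For $j=0,\dots,\Delta$, each $\cE\in\cP_j$ and each $c\in C_j$,
build the tree and the in-tree of $(\cE,c)$ by Dijkstra's algorithm, and apply
Lemma~\ref{lem:tree} to both. For $j<\Delta$, let $\cP_{j+1}$ consist of all
refinements along these trees, indexed by the tree and the chosen cubes.

Every pattern has at most $1+3f\Delta=O(1)$ layers, and
$|\cP_{j+1}|\le|\cP_j|\cdot\tO(\kappa^{3f+1})$. So there are
$\tO(\kappa^{(3f+1)\Delta+1})$ patterns and trees. Together they cost
\[
\tO\bigl(\kappa^{(3f+1)\Delta+4}\,Wn^2\bigr)=\tO(Wn^{2.5}).
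\]
The total preprocessing time is $\tO(Wn^{3-\gamma/2})$.

\medskip\noindent\emph{Query.}
Fix $F$. We return $\Dist(u,v,(E),0)$, where $\Dist(u,v,\cE,j)$ is defined for
$\cE\in\cP_j$ as the least of the following values:
\begin{itemize}
\item $d_F(u,v)$ if this is at most $W(H_j+2jh)$, and $\infty$ otherwise,
computed by Lemma~\ref{lem:short};
\item $\In(u,c)+\Out(c,v)$, for each $c\in C_j$.
\end{itemize}
To define $\Out(c,v)$, let $T=T(\cE,c)$. Let $Y$ consist of $c$ and the
projections of the ends of all hit segments of $T$, so $|Y|=O(1)$. Then
$\Out(c,v)$ is the least of the following values:
\begin{itemize}
\item the answer of the tree query on $T$ for $F$ and $v$;
\item $\Dist(c,y,\cE',j+1)+\Dist(y,y',\cE',j+1)+\Dist(y',v,\cE',j+1)$, for all
$y,y'\in Y$ and all $F$-reducing refinements $\cE'$ along $T$.
\end{itemize}
The value $\In(u,c)$ is defined symmetrically from the in-tree. Every call at
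depth $j$ has $\Phi_F(\cE)\le\Delta-j$. At depth $\Delta$ there are thus no
failed edges and no $F$-reducing refinements, and the recursion stops.

\medskip\noindent\emph{Correctness.}
By Lemma~\ref{lem:tree} and the triangle inequality, every computed value is at
least the corresponding distance in $G-F$. Call a path \emph{$(\cE,j)$-good} if
the sequence left after deleting its first $jh$ and last $jh$ edges matches
$\cE$. We show, by downward induction on $j$, that a call $\Dist(u,v,\cE,j)$
returns $d_F(u,v)$ whenever $P=P_F(u,v)$ is $(\cE,j)$-good. This suffices,
because every path is $((E),0)$-good.

If $P$ has at most $H_j+2jh$ edges, the first value is exact. Otherwise let $P_0$
be $P$ without its first and last $jh$ edges. It matches $\cE$ and contains a
node $c\in C_j$. We show that $\Out(c,v)=d_F(c,v)$. By symmetry
$\In(u,c)=d_F(u,c)$, and the claim follows.

Let $b$ be the last node of $B$ on $P_0$. It does not precede $c$, because
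$c\in B$. At most $h$ edges of $P_0$ follow it, because $C_{\Delta+1}\subseteq B$.
So $P[c,b]$ matches $\cE$, and $P[b,v]$ has at most $(j+1)h$ edges. In particular
$d_F(b,v)\le\Lambda$. Apply Lemma~\ref{lem:refine} to $P[c,b]$. If $T_b$ has no
failed edge, it projects onto $P[c,b]$, and the tree query is exact.

Otherwise $j<\Delta$, and we obtain $\cE'$, $S$ and $S'$. Cut $P[c,v]$ at the
start of $S$ and at the end of $S'$, using $c$ instead when the subpath is empty.
Call the two cut nodes $y,y'\in Y$, in their order along $P$. This gives three
possibly trivial pieces. Each edge of $S$ is among the first $h$ edges of its
piece. Each edge of $S'$ or of $P[b,v]$ is among the last $(j+1)h$ edges of its
piece. The other edges of $P[c,v]$ form a sequence that matches $\cE'$. So all
three pieces are $(\cE',j+1)$-good. By induction the three recursive calls are
exact, and their sum is $d_F(c,v)$.

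\medskip\noindent\emph{Query time.}
A call at depth $j$ makes $\tO(|C_j|)=\tO(K^{2^j})$ recursive calls. So the
number of calls at depth $j$ is $\tO(\prod_{i<j}K^{2^i})=\tO(K^{2^j-1})$. Apart
from recursion, such a call takes time
\[
\tO\bigl(WH_j+K^{2^j}Wh\bigr)=\tO\bigl(Wn/K^{2^j}\bigr),
\]
since $h=O(n/K^{2^{j+1}})$ for $j\le\Delta$. Each of the $\Delta+1$ depths thus
costs $\tO(Wn/K)=\tO(Wn^{1-\gamma})$. The theorem follows with $\eps=\gamma/2$.
\end{proof}

\section{Open Problems}

Theorem~\ref{thm:sub} does not cover negative weights. The obstacle is
Lemma~\ref{lem:short}: with negative weights, the terms that cancel in the
Woodbury identity can span $\Theta(Wn)$ exponents even when the new shortest path
has few edges. Is there a sublinear oracle in this case?

Our $\eps(f)$ decreases very quickly with $f$. Can it be made inverse polynomial
in $f$, or independent of $f$? For $f=2$, is polylogarithmic query time possible
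after subcubic preprocessing?

Finally, like the oracles of \cite{BS19}, ours are randomized and return
distances rather than paths. We do not know how to remove either limitation
within the same bounds.

\appendix

\section{Proofs of Lemmas \ref{lem:solve}, \ref{lem:red} and \ref{lem:krylov}}
\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
For an integer vector $\vec s$, called a shift, the \emph{shifted degree} of a
polynomial vector $z$ is $\deg_{\vec s}z=\max_i(s_i+\deg z_i)$. Consider a
$k\times O(k)$ matrix of full row rank, and a nonnegative shift whose entries are
$O(e)$ and bound the respective column degrees. The algorithm of \cite{ZLS12}
computes an $\vec s$-minimal basis $b_1,b_2,\dots$ of the right kernel in
$\tO(ek^\omega)$ operations. Such a basis has the predictable degree property:
for all polynomials $q_j$,
\[
\deg_{\vec s}\textstyle\sum_jq_jb_j=\max_j\,(\deg q_j+\deg_{\vec s}b_j).
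\]

Apply this to $[B\ \ {-C}]$. Let $\tau=\deg[B\ \ C]+\max_it_i$. Use the shift
$\tau-t_i$ for the $i$th column of $B$, and $\tau$ for each column of $C$. A
kernel vector $(z,y)$ has shifted degree at most $\tau$ if and only if
$\deg z_i\le t_i$ for all $i$ and $y$ is constant. Such a vector is a combination
of basis vectors of shifted degree at most $\tau$, in which those of shifted
degree exactly $\tau$ have constant coefficients. Those of smaller shifted degree
have $y=0$. By assumption, every unit vector occurs as the $y$-part of such a
kernel vector. So the $y$-parts of the basis vectors of shifted degree $\tau$
span all unit vectors over $\F$. Linear algebra over $\F$ finds the required
combinations, and their $z$-parts are the columns of a solution.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:red}]
Let $\bar A=X^{-W}A_G$, and first regard the $a_{u,v}$ as indeterminates. The
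diagonal entries of $\bar A$ have order $0$. The terms in the Leibniz expansion
of $\det\bar A$ correspond to collections of node-disjoint cycles of $G$,
including the empty collection. Those of $\adj(\bar A)_{u,v}$ correspond to a
path from $u$ to $v$ together with such a collection disjoint from it. The order
of a term is the total weight of its edges. Different terms carry different
monomials in the indeterminates, so nothing cancels.

Hence $\ord\det\bar A$ is negative if $G$ has a negative cycle. Otherwise it is
zero, and $\ord\adj(\bar A)_{u,v}$ is the distance from $u$ to $v$. The at most
$n^2+1$ lowest coefficients involved are nonzero polynomials of degree at most
$n$ in the indeterminates. By the Schwartz--Zippel lemma, they all stay nonzero
under the random substitution with probability at least $1-2n^3/p$. Finally,
$\det A_G=X^{Wn}\det\bar A$ and $X^WA_G^{-1}=\adj(\bar A)/\det\bar A$.
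\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:krylov}]
The elements span $\cN$ if some minor of order $\dim\cN$ of their coordinate
matrix is nonzero. Such a minor has degree at most $mt$ in the coordinates of the
$q_i$. By the Schwartz--Zippel lemma, it suffices to find one spanning choice.

Write $\cN\cong\F[X]^m/H\,\F[X]^m$ with $H$ diagonal, so that
$\deg\det H=\dim\cN$. Unimodular row and column operations on $H$ preserve
$\deg\det H$ and the isomorphism type of the module. The column degrees
$d_1,\dots,d_m$ of $H$ always sum to at least $\deg\det H$. Equality holds
exactly when the leading coefficient vectors of the columns are independent. In
that case call $H$ \emph{reduced}. Constant row operations then make these
vectors $\vec e_1,\dots,\vec e_m$. The initial $H$ is reduced.

Suppose that $H$ is reduced and normalized in this way, and that $d_b\ge d_a+2$.
Add $X$ times row $a$ to row $b$. Column $a$ now has degree $d_a+1$ and leading
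vector $\vec e_b$. Every other column $i$ still has degree at most $d_i$, and the
coefficient of $X^{d_b}$ in column $b$ is $\zeta\vec e_b$ for some $\zeta\in\F$.
Subtract $\zeta X^{d_b-d_a-1}$ times column $a$ from column $b$, whose degree
drops to at most $d_b-1$. The sum of the column degrees has not increased. So $H$
is again reduced, with $d_a,d_b$ replaced by $d_a+1,d_b-1$.

This step decreases $\sum_id_i^2$, so eventually the $d_i$ differ by at most one.
Their sum is at most $mt$, so all of them are at most $t$. The leading term of
any vector of degree at least $t$ can now be cancelled by the columns of $H$.
Thus every element of $\cN$ has a representative of degree less than $t$, and the
classes of $\vec e_1,\dots,\vec e_m$ are a spanning choice.
\end{proof}

\end{document}
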